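\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\GV}{B_{\mathrm{GV}}}

\title{\textbf{Exponentially Larger Permutation Codes using Block Codes and Random Labelings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that permutation codes of length $n$ can exceed the Gilbert--Varshamov bound by a factor exponential in $n$, at every relative distance in $(0,1)$. The best factor known before was linear in $n$. We also show that the largest code in which any two permutations agree in at most $t$ positions has size $n^{\Theta(t)}$ for all $1\le t<n$, and size $n^{(1-o(1))t}$ when $t/\sqrt n\to\infty$. The proofs rest on two ways of turning an arbitrary block code into a permutation code. For distance four, a separate construction improves the bound of Jin and of Micheli and Neri by a factor $3/2-o(1)$.
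\end{abstract}

\section{Introduction}

Sets of permutations that are pairwise far apart have been studied since the 1970s \cite{FD}, and they serve as codes for transmission over power lines \cite{CCD}. The distance $d_h(\sigma,\tau)$ of two elements of the symmetric group $\Sn$ is the number of points at which they differ. The basic problem is to estimate $M(n,d)$, the largest size of a subset of $\Sn$ with all pairwise distances at least $d$.

Two lines of work improve on the Gilbert--Varshamov (GV) bound for $M(n,d)$. The graph-theoretic one \cite{GYG,TVV,KLT} gains a factor of order $n$ when $d$ is proportional to $n$. The algebraic one \cite{Jin,WZYG,MN} gains a factor of order $n$ when $d$ is fixed. Closest to the present paper is the work of Micheli and Neri \cite{MN}, who obtain permutation codes from linear block codes. Their theorem loses a large factor when the alphabet has far fewer than $n$ symbols. We remove this loss for alphabets of size about $n/2$, and as a result the gain over the GV bound becomes exponential.

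Section \ref{sec:prelim} collects the block codes and the known results that we use.

Section \ref{sec:general} contains our two general theorems. Theorem \ref{thm:first} follows the scheme of \cite{MN}, with an independent random labeling of the symbols at each position. Theorem \ref{thm:second} attaches to each word of a block code a sparse bipartite graph, and extracts a permutation as a perfect matching.

In Section \ref{sec:AG} we apply them to algebraic geometry codes. Uniformly in $d$ and in $t\ge2\sqrt n$, we get
\[
M(n,d)\ge \frac{n!}{\big((\frac12+o(1))n\big)^{d+\sqrt n}},
\qquad
M(n,n-t)\ge \big((\tfrac14-o(1))n\big)^{t-2\sqrt n}
\]
(Theorems \ref{thm:half} and \ref{thm:quarter}). Since $M(n,n-t)\le n^{t+1}$, this determines $\ln M(n,n-t)$ asymptotically when $t/\sqrt n\to\infty$. We also find its order of magnitude for every $t$ (Corollary \ref{cor:order}).

Section \ref{sec:four} treats distance four, and proves $M(n,4)\ge(\frac32-o(1))\,n!/n^2$.

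In Section \ref{sec:comparison} we measure these results against the earlier ones. For large $n$ and $11\sqrt n\ln n\le d\le n-5\sqrt n$, the gain over the GV bound is at least $(4/3)^{\min\{d,n-d\}}$.

Section \ref{sec:conclusions} says what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. All asymptotic notation refers to $n\to\infty$.

\subsection{Block codes}

Let $A_q(N,D)$ be the largest size of a set of words of length $N$, over an alphabet of $q$ symbols, in which any two words differ in at least $D$ coordinates. We need codes that are several times longer than the alphabet size and still close to the Singleton bound. The following ones are standard algebraic geometry codes on quotients of the Hermitian curve (see \cite{Sti}). We include a proof for completeness.

\begin{lemma}\label{lem:AG}
Let $m\ge2$, let $\ell\equiv-1\pmod m$ be a prime, and put $q=\ell^2$ and $g=(m-1)(\ell-1)/2$. For all integers $0\le t<N\le m(q-\ell)$,
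\[A_q(N,N-t)\ge q^{t+1-g}.\]
\end{lemma}

\begin{proof}
The trace $x^\ell+x$ lies in $\F_\ell^*$ for $q-\ell$ values of $x\in\Fq$. Every element of $\F_\ell^*$ is an $(\ell+1)$-th power in $\Fq$. Since $m$ divides $\ell+1$, it has exactly $m$ roots of order $m$ in $\Fq$. Hence the curve $y^m=x^\ell+x$ has at least $N$ points in $\Fq^2$.

The ring $R=\Fq[x,y]/(y^m-x^\ell-x)$ has the basis $x^iy^j$ with $i\ge0$ and $0\le j<m$. Give $x^iy^j$ the weight $mi+\ell j$. These weights are distinct, and by Sylvester's formula they miss exactly $g$ non-negative integers. Define the weight of a non-zero element of $R$ as the largest weight of its monomials. The defining relation shows that weights add under multiplication. Let $R_u$ be the span of the monomials of weight at most $u$. Then $\dim R_u\ge u+1-g$, with equality for large $u$.

Suppose that $0\ne f\in R_t$ vanishes at $z$ points of the curve. For large $u$, evaluation at these points maps $R_u$ onto $\Fq^z$, and its kernel contains $fR_{u-t}$. Thus $z\le\dim R_u-\dim R_{u-t}=t$. Evaluating $R_t$ at $N$ points of the curve gives the required code.
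\end{proof}

By the prime number theorem for arithmetic progressions, for fixed $m$ and $0<a<b$ and all large $n$, the prime $\ell$ can be chosen with $an\le\ell^2\le bn$.

\subsection{Permutation codes}

Let $D_j$ be the number of derangements of $j$ points. Thus $D_0=1$, $D_1=0$, and $j!/3\le D_j\le j!/2$ for $j\ge2$. Exactly $\binom njD_j$ permutations lie at distance $j$ from a given one.

\begin{theorem}[GV and Singleton bounds, see \cite{FD}]\label{thm:classical}
For $1\le d\le n$,
\[
\GV(n,d):=\frac{n!}{\sum_{j<d}\binom njD_j}\le M(n,d)\le\frac{n!}{(d-1)!}\le n^{n-d+1}.
\]
\end{theorem}

To our knowledge, the next bound is the best one available at linear distance. It is due to Tait, Vardy and Verstra\"ete \cite{TVV} for relative distance below $1/2$, and to Kim, Liu and Tran in general.

\begin{theorem}[\cite{KLT}]\label{thm:KLT}
For every $\eps\in(0,1/2)$ there is $c>0$ such that $M(n,d)\ge cn\,\GV(n,d)$ whenever $\eps n<d-1<(1-\eps)n$.
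\end{theorem}

For $\mathcal K\subseteq\Sn$, let $M(\mathcal K,d)$ be the largest size of a code of distance at least $d$ inside $\mathcal K$. The main theorem of Micheli and Neri reads as follows.

\begin{theorem}[{\cite[Theorem 3.1]{MN}}]\label{thm:MN}
Write $n=qs+r$ with $0\le r<q$, and let $\mathcal K=(\mathcal S_{s+1})^r\times(\mathcal S_s)^{q-r}$. If some linear $[n,k,d]_q$ code has a word of weight $n$ in its dual, then
\[M(n,d)\ge\frac{n!}{q^{n-k-1}}\cdot\frac{M(\mathcal K,d)}{|\mathcal K|}.\]
\end{theorem}

From MDS codes they deduce that, for $2<d<n$ and every prime power $q\ge n$,
\begin{equation}\label{eq:MN}
M(n,d)\ge n!/q^{d-2}.
\end{equation}
For prime $q$ this had been proved in \cite{Jin,WZYG}. They also obtain half of the right-hand side of \eqref{eq:MN} when $q=n-1$ and $3<d<q$.

We identify $\Sn$ with the set of perfect matchings of the complete bipartite graph $K_{n,n}$. Two matchings with exactly $t$ common edges are then at distance $n-t$.

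\begin{theorem}[Walkup \cite{Wal}]\label{thm:Walkup}
Let each of the $2n$ vertices of $K_{n,n}$ choose two of its $n$ edges, uniformly and independently of the other vertices. With probability $1-o(1)$, the union of the chosen pairs contains a perfect matching.
\end{theorem}

\section{Bounding Permutation Codes Using Random Labelings}\label{sec:general}

The proof of Theorem \ref{thm:MN} applies one map $L:[n]\to\Fq$ to every entry of a permutation. Two symbols with the same label can then always be exchanged without changing the resulting word, and this causes the factor $M(\mathcal K,d)/|\mathcal K|$. If each position has its own labeling, a rearrangement goes unnoticed only when a separate coincidence occurs at every position involved.

\begin{theorem}\label{thm:first}
Let $n\ge2$, $1\le d\le n$ and $q\ge1$ be integers, and put $p=(\lceil n/q\rceil-1)/(n-1)$. Then
\[
M(n,d)\ge\frac{n!\,A_q(n,d)}{q^n\,W},\qquad\text{where}\quad W=1+\sum_{j=2}^{d-1}\binom njD_j\,p^j .
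\]
If $q\ge n/2$, then $W\le d$.
\end{theorem}

\begin{proof}
Fix a map $L:[n]\to\Z/q\Z$ whose fibers have size at most $\lceil n/q\rceil$. Choose $\pi_1,\dots,\pi_n\in\Sn$ uniformly and independently, put $L_i=L\circ\pi_i$, and define
\[\varphi(\sigma)=\big(L_1(\sigma(1)),\dots,L_n(\sigma(n))\big)\in(\Z/q\Z)^n.\]
For $a\ne b$ we have $\Pr[L_i(a)=L_i(b)]\le p$. By independence, $\Pr[\varphi(\sigma)=\varphi(\tau)]\le p^{j}$ when $d_h(\sigma,\tau)=j>0$.

Form a graph on $\Sn$ by joining $\sigma$ and $\tau$ when $0<d_h(\sigma,\tau)<d$ and $\varphi(\sigma)=\varphi(\tau)$. Each vertex has expected degree at most $W-1$, so we can fix the $\pi_i$ such that the average degree is at most $W-1$. By Tur\'an's theorem, the graph has an independent set $\mathcal T$ with $|\mathcal T|\ge n!/W$.

Let $\C\subseteq(\Z/q\Z)^n$ be a code of distance at least $d$ and size $A_q(n,d)$. By averaging, there is $z\in(\Z/q\Z)^n$ such that
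\[\Gamma=\{\sigma\in\mathcal T:\varphi(\sigma)\in z+\C\}\]
has at least $|\mathcal T||\C|/q^n$ elements. Take distinct $\sigma,\tau\in\Gamma$. If $\varphi(\sigma)=\varphi(\tau)$, then $d_h(\sigma,\tau)\ge d$ because $\mathcal T$ is independent. Otherwise $\varphi(\sigma)$ and $\varphi(\tau)$ differ in at least $d$ positions, and $\sigma$ and $\tau$ differ at each of these. This proves the bound.

If $q\ge n/2$, then $p\le1/(n-1)$. For $j\ge2$ we get
\[\binom njD_j\,p^j\le\frac12\cdot\frac{n(n-1)\cdots(n-j+1)}{(n-1)^j}\le1,\]
and so $W\le d$.
\end{proof}

\begin{remark}
For $q=1$ this is the GV bound, derived from Tur\'an's theorem as in \cite{Tol}. The average over translates is the Bassalygo--Elias argument, and independent random maps at each coordinate are familiar from concatenated codes \cite{Tho}. Compared with Theorem \ref{thm:MN}, we give up one factor $q$ and replace $M(\mathcal K,d)/|\mathcal K|$ by $1/W$.
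\end{remark}

For $q$ close to $n/2$, only an exponentially small fraction of all words lies in the image of $\varphi$. This is costly when $d$ is close to $n$. In our second construction almost every codeword yields a permutation.

\begin{theorem}\label{thm:second}
For all integers $0\le t<n$ and $1\le q\le(n-n^{2/3})/4$,
\[M(n,n-t)\ge(1-o(1))\,A_q(2n,2n-t),\]
where the term $o(1)$ depends only on $n$.
\end{theorem}

\begin{proof}
Let $n$ be large and let $V$ be the vertex set of $K_{n,n}$. Give each edge to one of its two endpoints, its \emph{owner}, by independent fair coin tosses. Let $d_v=\frac n2(1+\eta_v)$ be the number of edges owned by $v$. Since $\sum_vd_v=n^2$, we have $\sum_v\eta_v=0$. Call the assignment \emph{balanced} if
\[\max_v|\eta_v|\le n^{-1/3}\qquad\text{and}\qquad\sum_v\eta_v^2\le4.\]
By Hoeffding's inequality, the first condition fails with probability at most $4n\exp(-n^{1/3}/2)$. Since $\mathbb E\,\eta_v^2=1/n$, Markov's inequality shows that the second fails with probability at most $1/2$. So the assignment is balanced with probability at least $1/3$, and we condition on this event. Then $d_v\ge\max\{2q,n/3\}$ for all $v$. Using $\ln(1+\eta)\ge\eta-\eta^2$ for $|\eta|\le1/2$, we also get
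\begin{equation}\label{eq:product}
\prod_{v}\binom{d_v}2=\Big(\frac{n^2}8\Big)^{2n}\prod_v(1+\eta_v)^2\Big(1-\frac1{d_v}\Big)\ge\Big(\frac{n^2}8\Big)^{2n}e^{-8}e^{-7}.
\end{equation}

Now each vertex $v$ independently puts the edges it owns in a uniformly random order. For $a\in[q]$, let $E_v(a)$ consist of the edges in places $2a-1$ and $2a$. The $2nq$ sets $E_v(a)$ are pairwise disjoint. To a word $c\in[q]^V$ we attach the graph
\[G_c=\bigcup_{v\in V}E_v(c_v).\]

Fix $c$, and let $(P_v)_{v\in V}$ be any family in which $P_v$ is a pair of edges at $v$. The event that $E_v(c_v)=P_v$ for all $v$ requires these $4n$ edges to be distinct and to have prescribed owners. Under our conditioning, the owners are right with probability at most $3\cdot2^{-4n}$. Given a balanced assignment with the right owners, the event has probability $\prod_v\binom{d_v}2^{-1}$. By \eqref{eq:product},
\[
\Pr[E_v(c_v)=P_v\text{ for all }v]\le3e^{15}\,2^{-4n}\Big(\frac8{n^2}\Big)^{2n}\le3e^{15}\binom n2^{-2n}.
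\]
The last expression is $3e^{15}$ times the probability of $(P_v)$ in Theorem \ref{thm:Walkup}. Summing over the families whose union has no perfect matching, we find that $G_c$ has a perfect matching with probability $1-o(1)$, uniformly in $c$ and $q$.

Let $\C\subseteq[q]^V$ be a code of size $A_q(2n,2n-t)$ in which distinct words agree in at most $t$ coordinates. By linearity of expectation, we can fix all the random choices so that $G_c$ contains a perfect matching $\sigma_c$ for $(1-o(1))|\C|$ words $c\in\C$.

Let $c\ne c'$ be two such words, and let $e$ be a common edge of $\sigma_c$ and $\sigma_{c'}$, with owner $v$. Then $e\in E_v(c_v)\cap E_v(c'_v)$, which forces $c_v=c'_v$. Distinct edges of a matching have distinct owners. Hence $\sigma_c$ and $\sigma_{c'}$ share at most $t$ edges, and they are distinct because $t<n$.
\end{proof}

\section{Lower bounds using algebraic geometry codes}\label{sec:AG}

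We now insert the codes of Lemma \ref{lem:AG}. The first result halves the base of the power in \eqref{eq:MN}, at the price of about $\sqrt n$ in the exponent.

\begin{theorem}\label{thm:half}
Let $0<\eps<1/4$. For all sufficiently large $n$ and every $1\le d\le n$,
\[M(n,d)\ge\frac{n!}{\big((\frac12+\eps)n\big)^{d+\sqrt n}}.\]
\end{theorem}

\begin{proof}
Choose a prime $\ell\equiv-1\pmod3$ such that $q=\ell^2$ lies between $n/2$ and $(\frac12+\eps)n$. Then $n\le3(q-\ell)$, and Lemma \ref{lem:AG} with $m=3$ gives $A_q(n,d)\ge q^{n-d+2-\ell}$. By Theorem \ref{thm:first} and the inequality $d\le q^2$,
\[M(n,d)\ge\frac{n!}{d\,q^{d-2+\ell}}\ge\frac{n!}{q^{d+\ell}}.\]
It remains to note that $\ell\le\sqrt n$.
\end{proof}

\begin{theorem}\label{thm:quarter}
Let $0<\eps<1/4$. For all sufficiently large $n$ and every $0\le t<n$,
\[M(n,n-t)\ge\big((\tfrac14-\eps)n\big)^{k+1},\qquad\text{where}\quad k=\max\{t-2\sqrt n,\ \lfloor t/9\rfloor\}.\]
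\end{theorem}

\begin{proof}
We may assume $\eps\le1/20$. Choose a prime $\ell\equiv-1\pmod9$ such that $q=\ell^2$ lies between $(\frac14-\frac\eps2)n$ and $(\frac14-\frac\eps3)n$. Then $2n\le9(q-\ell)$. In Lemma \ref{lem:AG} with $m=9$ we have $g=4(\ell-1)\le2\sqrt n$, so
\[A_q(2n,2n-t)\ge q^{t+1-2\sqrt n}.\]

Next, take a list of $2n$ elements of $\Fq$ in which no element occurs more than nine times. Evaluate on this list all polynomials of degree at most $\lfloor t/9\rfloor$. Two distinct polynomials agree in at most $t$ entries, so
\[A_q(2n,2n-t)\ge q^{\lfloor t/9\rfloor+1}.\]

Theorem \ref{thm:second} now gives $M(n,n-t)\ge(1-o(1))q^{k+1}$. The claim follows because $k\ge0$ and $(1-o(1))q\ge(\frac14-\eps)n$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $t=t(n)$ satisfy $0\le t<n$.
\begin{enumerate}
\item In all cases, $n^{(1/9-o(1))(t+1)}\le M(n,n-t)\le n^{t+1}$.
\item If $t/\sqrt n\to\infty$, then $\ln M(n,n-t)=(1+o(1))\,t\ln n$.
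\item If $t/(\sqrt n\ln n)\to\infty$, then $(\frac14-o(1))n\le M(n,n-t)^{1/(t+1)}\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:classical} and \ref{thm:quarter}. For the first item use $\lfloor t/9\rfloor+1\ge(t+1)/9$, and for the others use $k\ge t-2\sqrt n$.
\end{proof}

\section{A lower bound for distance four}\label{sec:four}

For fixed $d$, the term $\sqrt n$ makes Theorem \ref{thm:half} weaker than \eqref{eq:MN}. When $d=4$ we can still profit from a smaller field. We use Reed--Solomon parity checks as in \cite{MN}, over a field of size about $n/6$, and add two nonlinear checks.

\begin{lemma}\label{lem:six}
Let $E$ be a set of size six, let $\theta_0=(e\ e')$ be a transposition of $E$, and let $\mathcal B$ be the set of bijections $E\to[6]$. There are maps $f:\mathcal B\to\Z/6\Z$ and $h:\mathcal B\to\Z/4\Z$ such that, for all $\alpha\in\mathcal B$:
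\begin{enumerate}
\item $f(\alpha\theta_0)=f(\alpha)+3$, and $f(\beta)\ne f(\alpha)$ if $\beta\in\mathcal B$ differs from $\alpha$ in two or three places;
\item $h(\alpha\theta_0)=h(\alpha)$, and $h(\alpha\theta)\ne h(\alpha)$ for every transposition $\theta\ne\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H=\mathrm{PGL}_2(\F_5)$, acting on the projective line, has index six in $\mathcal S_6$. Its non-identity elements fix at most two points. So $\mathcal B$ splits into six sets $H\alpha$, each of minimum distance at least four. Right multiplication by $\theta_0$ permutes these sets and fixes none of them. Number the sets by $\Z/6\Z$ so that this involution adds $3$, and let $f(\alpha)$ be the number of $H\alpha$.

For $h$ we use the classical coloring of the arcs of a digraph by means of an antichain \cite{HE}. Let $P_1,\dots,P_6$ be the two-element subsets of $\Z/4\Z$, and for $a\ne b$ choose $\kappa(a,b)\in P_a\setminus P_b$. Then $\kappa(a,b)\ne\kappa(b,c)$ whenever both are defined. Fix an ordering of $E$, so that the elements of $\mathcal B$ have a parity. For even $\alpha$ put
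\[h(\alpha)=h(\alpha\theta_0)=\kappa(\alpha(e),\alpha(e')).\]
To check the last claim we may assume that $\alpha$ is even, after replacing $(\alpha,\theta)$ by $(\alpha\theta_0,\theta_0\theta\theta_0)$ if necessary. Write $a=\alpha(e)$ and $b=\alpha(e')$. The bijection $\alpha\theta$ is odd, and $\theta$ fixes $e$ or $e'$. Hence $h(\alpha\theta)$ equals $\kappa(c,a)$ or $\kappa(b,c)$ for some $c$, and it differs from $\kappa(a,b)$.
\end{proof}

\begin{theorem}\label{thm:four}
We have $M(n,4)\ge\big(\frac32-o(1)\big)\,n!/n^2$.
\end{theorem}

\begin{proof}
Averaging over the cosets of $\Sn$ in $\mathcal S_{n+1}$ shows that $M(n,4)/n!$ is non-increasing. The ratio of consecutive primes tends to $1$, so we may assume $n=6q$ with $q$ prime. Identify $[n]$ with $\Fq\times[6]$, and call the first coordinate $x(i)$ the \emph{class} of $i$.

For $\sigma\in\Sn$, let $G_\sigma$ be the $6$-regular bipartite multigraph on a left and a right copy of $\Fq$ that has an edge from $x(i)$ to $x(\sigma(i))$ for each $i$. Call $\sigma$ \emph{typical} if every vertex has at least five distinct neighbors. For random $\sigma$ a given vertex violates this with probability $O(q^{-2})$, so $(1-o(1))n!$ permutations are typical.

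For each multigraph $G$ arising from a typical permutation, name its edges once and for all. The set $E(v)$ of edges at a vertex $v$ contains at most one parallel pair. Fix maps $f_v,h_v$ as in Lemma \ref{lem:six} for $E(v)$, where $\theta_0$ exchanges the parallel pair if there is one. If there is none, take any $\theta_0$ to define $f_v$, and let $h_v\in\{0,1\}$ be the parity instead. In both cases $h_v$ changes under every transposition of two non-parallel edges.

A permutation $\sigma$ with $G_\sigma=G$ is described by bijections $\alpha_v:E(v)\to[6]$, one for each vertex, such that $\sigma(u,\alpha_u(e))=(v,\alpha_v(e))$ for each edge $e$ from $u$ to $v$. The description is unique up to exchanging two parallel edges at both of their ends. By Lemma \ref{lem:six}, the sums
\[f(\sigma)=\sum_{\text{all }v}f_v(\alpha_v)\in\Z/6\Z,\qquad h(\sigma)=\sum_{\text{left }u}h_u(\alpha_u)\in\Z/4\Z\]
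do not depend on the description. Put also $s_r(\sigma)=\sum_ix(i)^r\,x(\sigma(i))\in\Fq$ for $r=1,2$. The vector $(s_1,s_2,f,h)$ takes at most $24q^2=\frac23n^2$ values. It therefore suffices to show that it separates any typical $\sigma,\tau$ at distance two or three.

Suppose that $s_1$ and $s_2$ agree on $\sigma$ and $\tau$. For $u\in\Fq$ let
\[\Delta_u=\sum_{x(i)=u}\big(x(\sigma(i))-x(\tau(i))\big).\]
At most three $\Delta_u$ are non-zero, and $\sum_u\Delta_u=\sum_uu\Delta_u=\sum_uu^2\Delta_u=0$. By the Vandermonde determinant, all $\Delta_u$ vanish. Let $S$ be the set of positions where $\sigma$ and $\tau$ differ. It follows that
\begin{equation}\label{eq:alone}
x(\sigma(k))=x(\tau(k))\quad\text{if $k$ is the only element of $S$ in its class.}
\end{equation}

If $S$ or $\sigma(S)$ lies in a single class, then $G_\tau=G_\sigma$, and a description of $\tau$ arises from one of $\sigma$ by changing a single $\alpha_v$ in two or three places. Hence $f(\tau)\ne f(\sigma)$.

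Assume that neither set lies in a single class. If the elements of $S$ had pairwise distinct classes, then \eqref{eq:alone} would put $\sigma(S)$ in one class, since $\sigma^{-1}\tau$ is a single cycle on $S$. Thus $S=\{i,j,k\}$ with $x(i)=x(j)\ne x(k)$. Let $\sigma'$ be obtained from $\sigma$ by exchanging the values $\sigma(k)$ and $\tau(k)$. By \eqref{eq:alone}, this preserves the multigraph and alters $\alpha_v$ only at a right vertex, so $h(\sigma')=h(\sigma)$.

Now $\tau=\sigma'\circ(i\ j)$. One of $\sigma'(i),\sigma'(j)$ equals $\sigma(k)$, which is in the class of $\sigma'(k)$. As $\sigma'(S)=\sigma(S)$ does not lie in one class, $\sigma'(i)$ and $\sigma'(j)$ have different classes. So the passage from $\sigma'$ to $\tau$ transposes two non-parallel edges at one left vertex, and $h(\tau)\ne h(\sigma')=h(\sigma)$.
\end{proof}

\section{Comparison with earlier bounds}\label{sec:comparison}

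Put $t=n-d$ and assume $d\ge3$. A ball of radius $d-1$ has at least $\binom n{d-1}D_{d-1}$ and at most $\binom n{d-1}(d-1)!$ elements, so
\begin{equation}\label{eq:GV}
n!/n^{d-1}\le(t+1)!\le\GV(n,d)\le3\,(t+1)!.
\end{equation}
In particular, the bound \eqref{eq:MN}, its variant for $q=n-1$, and the bound of Theorem \ref{thm:KLT} are all $O(n\,\GV(n,d))$. The next proposition therefore improves each of them throughout its range.

\begin{proposition}\label{prop:gain}
For all sufficiently large $n$ and $11\sqrt n\ln n\le d\le n-5\sqrt n$,
\[M(n,d)\ge(4/3)^{\min\{d,\,n-d\}}\,\GV(n,d).\]
\end{proposition}

\begin{proof}
Let $Q=M(n,d)/\GV(n,d)$. We use \eqref{eq:GV} and Theorems \ref{thm:half} and \ref{thm:quarter} with $\eps=1/2000$.

Suppose $d\le n/2$. The function $\ln(1-x)$ is decreasing and has mean $\ln(2/e)$ on $[0,\frac12]$. Hence
\[\frac{n!}{t!}=n^d\prod_{i=0}^{d-1}\Big(1-\frac in\Big)\ge n^d\exp\Big(n\int_0^{d/n}\ln(1-x)\,dx\Big)\ge\Big(\frac{2n}e\Big)^d.\]
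Since $2/(0.5005\,e)>1.47$, Theorem \ref{thm:half} gives $Q\ge1.47^d/(3n^{1+\sqrt n})$. This exceeds $(4/3)^d$ for large $n$, because $11\ln(1.47\cdot\frac34)>1$.

Suppose $n^{0.55}\le t\le n/2$. We have $(t+1)!\le n^2(t/e)^t$ and $0.2495\cdot2e>1.35$. Theorem \ref{thm:quarter} gives $Q\ge1.35^t/(3n^{2+2\sqrt n})\ge(4/3)^t$.

Finally, suppose $5\sqrt n\le t\le n^{0.55}$. Theorem \ref{thm:quarter} gives $M(n,d)\ge(n/5)^{0.6t}$, while $\GV(n,d)\le3n\cdot n^{0.55t}$. Thus $Q\ge(n^{0.05}/5)^t/(3n)\ge(4/3)^t$.
\end{proof}

When $d/n\to\delta\in(0,1)$, the bounds have the form $n^{n-d}e^{(c+o(1))n}$. By Stirling's formula, $c=-1$ for \eqref{eq:MN} with the smallest admissible $q$, and $c=(1-\delta)(\ln(1-\delta)-1)$ for Theorem \ref{thm:KLT}. Our two bounds have $c=\delta\ln2-1$ and $c=-(1-\delta)\ln4$. The Singleton bound has $c=\delta-1-\delta\ln\delta$. Table \ref{tab} lists some values.

\begin{table}[ht]
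\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\delta$ & \cite{Jin,WZYG,MN} & GV, \cite{TVV,KLT} & Theorem \ref{thm:half} & Theorem \ref{thm:quarter} & Upper bound\\
\hline
$0.1$ & $-1$ & $-0.995$ & $\mathbf{-0.931}$ & $-1.248$ & $-0.670$\\
$0.3$ & $-1$ & $-0.950$ & $\mathbf{-0.792}$ & $-0.970$ & $-0.339$\\
$0.5$ & $-1$ & $-0.847$ & $\mathbf{-0.653}$ & $-0.693$ & $-0.153$\\
$0.7$ & $-1$ & $-0.661$ & $-0.515$ & $\mathbf{-0.416}$ & $-0.050$\\
$0.9$ & $-1$ & $-0.330$ & $-0.376$ & $\mathbf{-0.139}$ & $-0.005$\\
\hline
\end{tabular}
\caption{The constant $c$ at relative distance $\delta$. The largest lower bound in each row is in bold.}\label{tab}
\end{table}

\begin{remark}
Micheli and Neri also give a conditional bound \cite[Sections 5 and 6]{MN}. It assumes that $[n,n-d,d]_q$ codes exist with $n=\alpha q$ for a fixed $\alpha\in(1,2]$. In that case Theorem \ref{thm:MN} yields
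\[\frac{n!}{q^{d-1}}\cdot\frac{A_2(n-q,\lceil d/2\rceil)}{2^{n-q}}.\]
For $d/n\to\delta\in(0,1)$, the second factor is $e^{-\Omega(n)}$ by the sphere-packing bound. Since $q\ge n/2$, the product is at most $n!\,(2/n)^de^{-\Omega(n)}$. Theorem \ref{thm:half} gives $n!\,(2/n)^de^{-o(n)}$, which is exponentially larger and needs no hypothesis.
\end{remark}

\begin{remark}
For $t=n^{\gamma+o(1)}$ with $0<\gamma<1$, the GV bound is $n^{(\gamma+o(1))t}$. Corollary \ref{cor:order} raises the coefficient $\gamma$ to its optimal value $1$ when $\gamma>1/2$, and to $1/9$ when $\gamma<1/9$. For fixed $t$ the GV bound is a constant. Larger codes have been built from groups, Latin squares and permutation polynomials (see \cite{CCD,BD}), but we know of no earlier bound whose exponent grows linearly with $t$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

Random labelings allow block codes over about $n/2$ or $n/4$ symbols to be converted into permutation codes of length $n$. This improves the GV bound exponentially at every relative distance in $(0,1)$. It also shows that the logarithm of the Singleton bound has the right order of magnitude for all $d$, and is asymptotically exact when $(n-d)/\sqrt n\to\infty$.

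We have not determined the true constant $c$ of Section \ref{sec:comparison}. In particular, we can neither prove nor refute that $M(n,d)=e^{-o(n)}n!/(d-1)!$ when $d$ is proportional to $n$. Our bounds also give no improvement for $5\le d\le\sqrt n\ln n$, or when $n-d$ lies between about $n^{1/9}$ and $\sqrt n$. In both ranges the limitation comes from the defect $g$, of order $\sqrt n$, in Lemma \ref{lem:AG}.

\end{document}
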